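\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{A short proof of the stability of the radial $p$-Ginzburg--Landau vortex for every $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almog, Berlyand, Golovaty and Shafrir proved that the radial minimizer of degree one of a $p$-Ginzburg--Landau energy in $\R^2$ is stable and nondegenerate for $2<p\leq4$, and conjectured the same for all $p>2$. We give a short, self-contained proof which covers every $p>2$. The only estimate on the profile $f$ that it requires is $0<f'\leq f/r\leq C$. We also recover their theorem on the limit $p\to\infty$, with a better rate.
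\end{abstract}

\section{Introduction}

Let $p>2$. For maps $u:\R^2\to\R^2\simeq\C$ set
\begin{equation}\label{eq:E}
E_p(u)=\int_{\R^2}|\nabla u|^p+\frac12(1-|u|^2)^2\,.
\end{equation}
Almog, Berlyand, Golovaty and Shafrir showed in \cite{abgs09} that $E_p$ has a minimizer among maps of degree one at infinity. In \cite{abgs11} they studied the minimizer $u_p=f_p(r)e^{i\theta}$ of the radially symmetric class. Their main stability theorem \cite[Theorem~2]{abgs11} states that, for $2<p\leq4$, the second variation of $E_p$ at $u_p$ is nonnegative and vanishes only in the directions of rotation and translation. They conjectured that the bound on $p$ can be removed. Theorem~\ref{th:stable} below establishes this statement for all $p>2$, in the same function space and by a simpler argument. It does not decide whether $u_p$ is a global minimizer.

For $p=2$, stability is due to Mironescu \cite{mi95} and Lieb and Loss \cite{ll94} in the disc, and to Ovchinnikov and Sigal \cite{os97} and del Pino, Felmer and Kowalczyk \cite{dfk04} in the plane. Minimality in the disc was obtained recently by Chen, Liu, Wei and Yang \cite{clwy26}; see also Ignat and Nguyen \cite{in26}. For $p>2$, minimizers without symmetry assumptions are studied in \cite{abgs13,dsz26}. We know of no proof of stability for $p>2$ other than the one in \cite{abgs11}, and of none for $p>4$.

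The difficulty lies in the Fourier modes that contain the translations. In \cite{abgs11} a square is first removed from the corresponding quadratic form, and Picone's identity is applied to what is left. One leading coefficient of the reduced form stays positive only when $p\leq4$. Moreover, the sign of its coupling coefficient depends on the monotonicity of $rf_p'/f_p$ and the concavity of $f_p$, which come from a detailed study of the differential equation. We apply Picone's identity to the whole form instead. This is the substitution used for $p=2$ in \cite{mi95,dfk04} (see also \cite[Appendix~A]{lz21}). For $p>2$ it leaves a sum of squares and a single term of unfavorable sign. Our contribution is an integration by parts of that term, after which the integrand is pointwise nonnegative. No reduced functional is needed, and no information on $f_p''$, on $f_p'(0)$ or on the rate at which $f_p$ tends to $1$. The Fourier splitting and the treatment of the other modes follow \cite{mi95,abgs11}.

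Section~\ref{sec:profile} proves the few properties of $f_p$ that we use. Section~\ref{sec:large}, which is not needed for stability, deduces from them the large $p$ theorem of \cite{abgs11} with an improved rate. Section~\ref{sec:stab} contains the proof of stability. No result of \cite{abgs11} is assumed.

\section{The radial profile}\label{sec:profile}

The energy of $f(r)e^{i\theta}$ is $2\pi I_p(f)$, where
\[
I_p(f)=\int_0^\infty\Big\{\Big(f'^2+\frac{f^2}{r^2}\Big)^{p/2}+\frac12(1-f^2)^2\Big\}\,r\,dr\,.
\]
We minimize over real $f\in W^{1,p}_{\rm loc}(0,\infty)$. If $I_p(f)<\infty$, then $f$ is continuous on $[0,\infty)$ by Morrey's theorem, and $f(0)=0$ because $\int_0^1|f|^pr^{1-p}dr<\infty$. The infimum is finite, as $\min(r,1)$ shows. It is attained by the direct method, since the integrand is nonnegative and convex in $f'$. Replacing $f$ by $\min(|f|,1)$ does not increase $I_p$, so there is a minimizer $f_p$ with $0\leq f_p\leq1$. It is known to be unique \cite{abgs11}, but our arguments apply to any such minimizer. Throughout we write
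\[
f=f_p,\quad u=u_p=fe^{i\theta},\quad a=f',\quad b=\frac fr,\quad
w=|\nabla u|^{p-2}=(a^2+b^2)^{\frac{p-2}2}.
\]
Note that $b'=(a-b)/r$.

\subsection{Positivity and regularity}

\begin{proposition}\label{prop:b}
On $(0,\infty)$ the function $b$ is positive and nonincreasing, $f$ is smooth, and
\begin{equation}\label{eq:ode}
(rwa)'=rfS\,,\qquad\text{where } S=\frac w{r^2}-\frac2p(1-f^2)\,.
\end{equation}
Equivalently,
\begin{equation}\label{eq:ode2}
(wa)'+wb'=-\frac2pf(1-f^2)\,.
\end{equation}
\end{proposition}

\begin{proof}
We use the standard argument for the minimality of linear maps. Since $(a^2+b^2)r\geq(f^2)'$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac2{r_2^2-r_1^2}\int_{r_1}^{r_2}(a^2+b^2)^{p/2}\,r\,dr\geq
\Big(2\,\frac{f(r_2)^2-f(r_1)^2}{r_2^2-r_1^2}\Big)^{p/2}
\end{equation}
whenever $0\leq r_1<r_2$ and $f(r_1)\leq f(r_2)$. Suppose that $b(s)<b(R)=:c$ for some $s<R$. Let $(r_1,r_2)$ be the component of $\{r\in(0,R):f(r)<cr\}$ containing $s$. Then $f(r_j)=cr_j$ for $j=1,2$, and we may replace $f$ by $cr$ on $(r_1,r_2)$. The right-hand side of \eqref{eq:jensen} equals $(2c^2)^{p/2}$, so the gradient term does not increase. The potential term decreases strictly, because $0\leq f<cr\leq f(R)\leq1$ there. This contradicts minimality, so $b$ is nonincreasing. As $I_p(f)<\infty$, $f$ is positive at arbitrarily large $r$, and therefore $b>0$ everywhere.

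The Euler--Lagrange equation \eqref{eq:ode} holds in the sense of distributions, and shows that $wa$ is continuous. The map $(a,b)\mapsto(wa,b)$ is a smooth diffeomorphism of the half-plane $\{b>0\}$. Hence $a$ is continuous, and smoothness follows by iteration.
\end{proof}

\subsection{Monotonicity}

The first half of the next proof is a shortened form of the monotonicity argument in \cite[Section~2.4]{abgs11}.

\begin{proposition}\label{prop:a}
We have $a>0$ on $(0,\infty)$, and $b$ is bounded.
\end{proposition}

\begin{proof}
At a zero of $a$ we have $w=b^{p-2}$ and $w'=-(p-2)w/r$, so that
\begin{equation}\label{eq:S}
S=\frac{f^{p-2}}{r^p}-\frac2p(1-f^2)\quad\text{and}\quad S'=-\frac{pw}{r^3}<0\,.
\end{equation}
Suppose that $(r_1,r_2)$ is a maximal interval on which $a<0$. Then $r_1>0$ since $f(0)=0$, and $r_2<\infty$ since $f\leq1$ and $I_p(f)<\infty$. The function $rwa$ is negative on this interval and vanishes at its ends, so $S(r_1)\leq0\leq S(r_2)$ by \eqref{eq:ode}. But $f(r_2)<f(r_1)$, and \eqref{eq:S} gives $S(r_2)<S(r_1)$. Thus $a\geq0$. A zero of $a$ would now be a minimum point of $rwa$, forcing $S=0$ and $S'\geq0$ there. This is excluded by \eqref{eq:S}.

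Finally, $b'\leq0$ and $w\geq b^{p-2}$, so \eqref{eq:ode2} yields
\[
\Big(wa+\frac{b^{p-1}}{p-1}\Big)'\geq(wa)'+wb'\geq-1\,.
\]
Integrating over $(r,1)$ and using $wa>0$, we see that $b$ is bounded near $0$.
\end{proof}

In summary, $f$ increases from $0$ to $1$ (the limit is $1$ because $I_p(f)<\infty$), and for $r>0$
\begin{equation}\label{eq:bounds}
0<f<1\,,\qquad 0<a\leq b\leq C_p\min(1,1/r)\,,\qquad 0<w\leq C_p\,.
\end{equation}

\section{Large $p$}\label{sec:large}

The following estimate is proved in \cite[Theorem~1]{abgs11} with $(\ln p/p)^{1/2}$ on the right-hand side. The rate $\ln p/p$ is obtained there on compact subsets of $[0,\sqrt2)$.

\begin{theorem}\label{th:large}
Let $f_\infty(r)=\min(r/\sqrt2,1)$. There is an absolute constant $C$ such that
\[
\|f_p-f_\infty\|_{L^\infty(0,\infty)}\leq C\,\frac{\ln p}p\qquad\text{for all }p>2\,.
\]
\end{theorem}

\begin{proof}
The left-hand side is at most $1$, so we may assume $p\geq4$. Then
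\[
I_p(f)\leq I_p(f_\infty)=1+\frac{2^{1-p/2}}{p-2}+\frac16\leq2\,,
\]
and \eqref{eq:jensen} on $(0,r)$ gives $(\sqrt2\,b)^p\leq4/r^2$. Hence $f\leq(2p)^{2/p}f_\infty$ for $r\geq1/p$, while $f\leq f(1/p)\leq C/p$ for $r\leq1/p$. This proves the upper bound for $f-f_\infty$.

Next we integrate \eqref{eq:ode2} over $(r,\infty)$. Since $a\leq b\leq1/r$ and $w\leq(\sqrt2\,b)^{p-2}$, we get
\[
\frac2p\int_r^\infty f(1-f^2)\,ds=wa-\int_r^\infty wb'\,ds\leq2b\,(\sqrt2\,b)^{p-2}\,.
\]
For $s\geq r$ we have $f'(s)\leq b(r)$, and therefore
\[
(1-f^2)^2=4\int_r^\infty f(1-f^2)f'\,ds\leq2p\,(\sqrt2\,b)^p\,.
\]
At a point where $\sqrt2\,b\leq p^{-3/p}$ this gives $f\geq1-\sqrt2/p$. At every other point $f\geq p^{-3/p}r/\sqrt2\geq(1-3\ln p/p)f_\infty$.
\end{proof}

\section{Stability}\label{sec:stab}

Fix $p>2$. A dot denotes the real scalar product of vectors or of matrices. The second variation of $E_p$ at $u$ is
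\begin{equation}\label{eq:J}
J(\phi)=\int_{\R^2}\frac p2w\Big[|\nabla\phi|^2+(p-2)\frac{(\nabla u\cdot\nabla\phi)^2}{|\nabla u|^2}\Big]
+2(u\cdot\phi)^2-(1-f^2)|\phi|^2\,.
\end{equation}
As in \cite{abgs11}, it is considered on the space $\HH$ of those $\phi\in H^1_{\rm loc}(\R^2,\C)$ for which all its terms are finite, that is,
\[
\|\phi\|^2:=\int_{\R^2}w|\nabla\phi|^2+(u\cdot\phi)^2+(1-f^2)|\phi|^2<\infty\,.
\]
The form $J$ is continuous in this norm.

\begin{theorem}\label{th:stable}
Let $p>2$. Then $J(\phi)\geq0$ for every $\phi\in\HH$. Equality holds exactly for the maps
\begin{equation}\label{eq:kernel}
\phi=c_0\,\partial_\theta u_p+c_1\,\partial_{x_1}u_p+c_2\,\partial_{x_2}u_p\,,\qquad c_0,c_1,c_2\in\R\,,
\end{equation}
all of which belong to $\HH$.
\end{theorem}

We work first in $\DD=C_c^\infty(\R^2\setminus\{0\},\C)$, and use square brackets for the symmetric bilinear form associated with a quadratic form. Away from the origin $u$ is smooth, $\nabla u\neq0$, and \eqref{eq:ode} says that
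\[
\frac p2\,\nabla\cdot(|\nabla u|^{p-2}\nabla u)+u(1-|u|^2)=0\,.
\]
Differentiating this equation along rotations and translations, we obtain
\begin{equation}\label{eq:lin}
J[v,\phi]=0\quad\text{for all }\phi\in\DD\text{ and all $v$ of the form \eqref{eq:kernel}.}
\end{equation}
Here $\partial_\theta u=iu$ and
\begin{equation}\label{eq:transl}
\partial_{x_1}u=(a\cos\theta-ib\sin\theta)e^{i\theta},\qquad
\partial_{x_2}u=(a\sin\theta+ib\cos\theta)e^{i\theta}.
\end{equation}

Write $\phi=(\sigma+i\tau)e^{i\theta}$ with $\sigma,\tau$ real. Separating the first harmonics of $\sigma$ and $\tau$ gives
\begin{equation}\label{eq:dec}
\phi=(\alpha_1\cos\theta-i\beta_1\sin\theta)e^{i\theta}+(\alpha_2\sin\theta+i\beta_2\cos\theta)e^{i\theta}+\zeta\,,
\end{equation}
where $\alpha_j,\beta_j$ are real functions of $r$, and $\zeta e^{-i\theta}$ has no first harmonics. In particular, $\zeta$ has mean zero on every circle centered at $0$. We have $u\cdot\phi=f\sigma$ and
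\[
|\nabla\phi|^2=\sigma_r^2+\tau_r^2+\frac{(\sigma_\theta-\tau)^2+(\tau_\theta+\sigma)^2}{r^2}\,,\qquad
\nabla u\cdot\nabla\phi=a\sigma_r+\frac br(\tau_\theta+\sigma)\,.
\]
Thus the integrand of $J$ is a combination of squares with radial coefficients. Inside each square, the three terms of \eqref{eq:dec} contribute functions which are orthogonal in $L^2(0,2\pi)$. Hence, for $\phi\in\DD$,
\begin{equation}\label{eq:split}
J(\phi)=\pi Q(\alpha_1,\beta_1)+\pi Q(\alpha_2,\beta_2)+J(\zeta)\,,
\end{equation}
where, with $L(\alpha,\beta)=a\alpha'+b(\alpha-\beta)/r$,
\begin{multline}\label{eq:Q}
Q(\alpha,\beta)=\int_0^\infty\Big\{\frac p2w\Big[\alpha'^2+\beta'^2+\frac{2(\alpha-\beta)^2}{r^2}
+(p-2)\frac{L(\alpha,\beta)^2}{a^2+b^2}\Big]\\
+2f^2\alpha^2-(1-f^2)(\alpha^2+\beta^2)\Big\}\,r\,dr\,.
\end{multline}

\subsection{The remainder $\zeta$}

\begin{lemma}\label{lem:zeta}
For $\zeta\in\DD$,
\begin{equation}\label{eq:zeta}
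J(\zeta)\geq\int_{\R^2}\frac p2w\Big[f^2\Big|\Big(\frac\zeta f\Big)_r\Big|^2+\frac{|\zeta_\theta|^2-|\zeta|^2}{r^2}\Big]+2(u\cdot\zeta)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:ode} by $|\zeta|^2/f$ and integrating by parts, we get
\[
\int_{\R^2}w|\zeta_r|^2+S|\zeta|^2=\int_{\R^2}w\Big[|\zeta_r|^2-f'\Big(\frac{|\zeta|^2}f\Big)_r\Big]
=\int_{\R^2}wf^2\Big|\Big(\frac\zeta f\Big)_r\Big|^2 .
\]
Insert this in \eqref{eq:J} and discard the term with the factor $p-2$.
\end{proof}

When $\zeta$ has mean zero on circles, Wirtinger's inequality gives
\begin{equation}\label{eq:wirt}
\int_0^{2\pi}\big(|\zeta_\theta|^2-|\zeta|^2\big)\,d\theta\geq0\,,
\end{equation}
so the right-hand side of \eqref{eq:zeta} is nonnegative.

\subsection{The translation modes}

Put
\[
h=\frac ab\in(0,1]\,,\qquad k=\frac{p-2}{1+h^2}\,,\qquad m=(1+h^2)^{\frac{p-2}2}-1\,,
\]
so that $w=(1+m)b^{p-2}$. We need one elementary inequality.

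\begin{lemma}\label{lem:alg}
For all $\xi,\delta\in\R$,
\begin{equation}\label{eq:alg}
(1+m)\big[h^2\xi^2+k(h^2\xi+\delta)^2\big]-2m\xi\delta-k\delta^2\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=kh^2$. Recall that $t/(1+t)\leq\ln(1+t)\leq t$ for $t\geq0$. Taking $t=h^2\leq1$ gives $z/2\leq\ln(1+m)\leq z$. Taking $t=m$ then gives
\[
\frac m{1+m}\leq z\leq2m\,,
\]
and in particular $|z-m|\leq m$. Set $X=h^2\xi$ and $Y=X+\delta$. After multiplication by $h^2$, the left-hand side of \eqref{eq:alg} becomes
\[
(1+3m-z)X^2+2(z-m)XY+zmY^2\geq(1+m)X^2-2m|XY|+\frac{m^2}{1+m}Y^2\geq0\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Q}
For real $A,B\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:Qbound}
Q(aA,bB)\geq\frac p2\int_0^\infty b^p\Big[B'^2+2h\frac{(A-B)^2}{r^2}\Big]\,r\,dr\,.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1:} Picone's identity. Let $D=A-B$. By \eqref{eq:lin} and \eqref{eq:transl}, $Q[(a,b),(aA^2,bB^2)]=0$. We subtract this quantity from $Q(aA,bB)$ term by term. The terms in the second line of \eqref{eq:Q} cancel, and
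\begin{gather*}
((aA)')^2-a'(aA^2)'=a^2A'^2,\qquad ((bB)')^2-b'(bB^2)'=b^2B'^2,\\
(aA-bB)^2-(a-b)(aA^2-bB^2)=abD^2 .
\end{gather*}
For the last term put $L_0=L(a,b)=aa'+bb'$. Then $L(aA,bB)=L_0A+a^2A'+b^2D/r$. Using this formula also with $A^2,B^2$ in place of $A,B$, we find
\[
L(aA,bB)^2-L_0\,L(aA^2,bB^2)=\Big(a^2A'+\frac{b^2D}r\Big)^2+\frac{L_0b^2D^2}r\,.
\]
Since $(p-2)wL_0/(a^2+b^2)=w'$, we arrive at
\begin{equation}\label{eq:picone}
\frac2pQ(aA,bB)=\int_0^\infty wb^2\big[h^2\xi^2+\eta^2+2h\delta^2+k(h^2\xi+\delta)^2\big]\,r\,dr
+\int_0^\infty w'b^2D^2\,dr\,,
\end{equation}
where $\xi=A'$, $\eta=B'$ and $\delta=D/r$.

\medskip\noindent
\underline{Step 2:} Integration by parts. From $wb^2=(1+m)b^p$ and $b'=-(1-h)b/r$ we get
\[
w'b^2=(mb^p)'+(b^p)'-2wbb'=(mb^p)'-(p-2-2m)(1-h)\frac{b^p}r\,.
\]
Integrating the term $(mb^p)'D^2$ by parts turns \eqref{eq:picone} into $\frac2pQ(aA,bB)=\int_0^\infty b^pP\,r\,dr$, with
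\[
P=(1+m)\big[h^2\xi^2+\eta^2+2h\delta^2+k(h^2\xi+\delta)^2\big]-2m\delta(\xi-\eta)-(p-2-2m)(1-h)\delta^2 .
\]
By Lemma~\ref{lem:alg} and the relation $p-2=k(1+h^2)$,
\begin{align*}
P&\geq(1+m)(\eta^2+2h\delta^2)+2m\delta\eta+\big[k-(p-2-2m)(1-h)\big]\delta^2\\
&=\eta^2+2h\delta^2+m(\eta+\delta)^2+\big[m+kh(1-h+h^2)\big]\delta^2\\
&\geq\eta^2+2h\delta^2 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
The weight $mb^p=wb^2-b^p$ has two useful features. It differs from $wb^2$ by a function whose derivative does not involve $f''$, so $f''$ disappears from the integrand. It also satisfies $m=O(h^2)$, so the cross term $2m\xi\delta$ can be absorbed where $h$ is small.
\end{remark}

\subsection{Passage to $\HH$}

\begin{lemma}\label{lem:dense}
The space $\DD$ is dense in $\HH$. Every map $v$ of the form \eqref{eq:kernel} belongs to $\HH$ and satisfies $J(v)=0$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ near $0$, and set $\chi_n(x)=\chi(n^{-1}\ln|x|)$. Each compact subset of $\R^2\setminus\{0\}$ lies in $\{\chi_n=1\}$ for large $n$. Since $w$ is bounded,
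\begin{equation}\label{eq:cut}
\int_{\R^2}w|\nabla\chi_n|^2\leq\frac Cn\,.
\end{equation}
For $\phi\in\HH$, the truncations $\phi\min(1,M/|\phi|)$ tend to $\phi$ in $\HH$ as $M\to\infty$, by dominated convergence. If $\phi\in\HH$ is bounded, then $\chi_n\phi\to\phi$ in $\HH$ by \eqref{eq:cut} and dominated convergence. Mollifying $\chi_n\phi$ proves density.

Let $v$ be of the form \eqref{eq:kernel}. It is bounded by \eqref{eq:bounds}. In the difference $J(\chi_nv)-J[v,\chi_n^2v]$ only the terms quadratic in $\nabla\chi_n$ survive. Hence \eqref{eq:lin} and \eqref{eq:cut} give
\begin{equation}\label{eq:Jv}
0\leq J(\chi_nv)\leq C\int_{\R^2}w|v|^2|\nabla\chi_n|^2\longrightarrow0\,.
\end{equation}
Put $N(\phi)=\int_{\R^2}(1-f^2)|\phi|^2$. We claim that $N(\chi_nv)$ is bounded. For $v=\partial_{x_j}u$ this holds because $|v|\leq b$, and both $1-f^2$ and $b^2$ lie in $L^2(\R^2)$. For $v=iu$ we have $u\cdot v=0$, and so
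\[
N(\chi_nv)\leq(J+N)(\chi_nv)\leq C\int_{\R^2}|\nabla u|^p+w|\nabla\chi_n|^2\leq C\,.
\]
The claim follows for linear combinations as well. Since $\|\phi\|^2\leq J(\phi)+2N(\phi)$, the norms $\|\chi_nv\|$ are bounded, and $\|v\|<\infty$ by Fatou's lemma. On the unit disc $w\geq b(1)^{p-2}$, so $\chi_nv$ is also bounded in $H^1$ of that disc. Thus $v\in H^1_{\rm loc}(\R^2,\C)$ and $v\in\HH$. Now $\chi_nv\to v$ in $\HH$, and \eqref{eq:Jv} gives $J(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Decompose $\phi\in\HH$ as in \eqref{eq:dec}, and put $A_j=\alpha_j/a$ and $B_j=\beta_j/b$. If $\phi\in\DD$, then \eqref{eq:split}, Lemma~\ref{lem:zeta} and Proposition~\ref{prop:Q} give
\begin{multline}\label{eq:final}
J(\phi)\geq\frac{\pi p}2\sum_{j=1}^2\int_0^\infty b^p\Big[B_j'^2+2h\frac{(A_j-B_j)^2}{r^2}\Big]\,r\,dr\\
+\int_0^\infty\!\!\int_0^{2\pi}\Big\{\frac p2w\Big[f^2\Big|\Big(\frac\zeta f\Big)_r\Big|^2+\frac{|\zeta_\theta|^2-|\zeta|^2}{r^2}\Big]+2(u\cdot\zeta)^2\Big\}\,d\theta\,r\,dr\,.
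\end{multline}
By \eqref{eq:wirt}, every term on the right is nonnegative after integration in $\theta$. The inequality therefore persists when the $r$-integrals are restricted to $(\varepsilon,1/\varepsilon)$. By \eqref{eq:bounds}, convergence in $\HH$ implies convergence in $H^1$ of the corresponding annulus, so Lemma~\ref{lem:dense} extends the restricted inequality to all $\phi\in\HH$. Letting $\varepsilon\to0$, we obtain \eqref{eq:final} on $\HH$. In particular $J\geq0$.

Suppose that $J(\phi)=0$. Then every term on the right of \eqref{eq:final} vanishes. The first line shows that $A_j=B_j=c_j$ is a constant. By \eqref{eq:transl}, the first two terms of \eqref{eq:dec} are then $c_1\partial_{x_1}u$ and $c_2\partial_{x_2}u$. The second line shows that $\zeta/f$ is independent of $r$ and that $u\cdot\zeta=0$. Hence $\zeta=c(\theta)\,iu$ with $c$ real, and
\[
0=\int_0^{2\pi}\big(|\zeta_\theta|^2-|\zeta|^2\big)\,d\theta=f^2\int_0^{2\pi}c'^2\,d\theta\,.
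\]
So $c$ is constant, and $\phi$ has the form \eqref{eq:kernel}. The converse is contained in Lemma~\ref{lem:dense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abgs09} Y.~Almog, L.~Berlyand, D.~Golovaty and I.~Shafrir, \emph{Global minimizers for a $p$-Ginzburg--Landau-type energy in $\R^2$}, J. Funct. Anal. 256 (2009), 2268--2290.

\bibitem{abgs11} Y.~Almog, L.~Berlyand, D.~Golovaty and I.~Shafrir, \emph{Radially symmetric minimizers for a $p$-Ginzburg Landau type energy in $\R^2$}, Calc. Var. Partial Differential Equations 42 (2011), 517--546. Numbering refers to arXiv:1011.2412.

\bibitem{abgs13} Y.~Almog, L.~Berlyand, D.~Golovaty and I.~Shafrir, \emph{On the limit $p\to\infty$ of global minimizers for a $p$-Ginzburg--Landau-type energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1159--1174.

\bibitem{clwy26} H.-G.~Chen, Y.~Liu, J.~Wei and W.~Yang, \emph{On Brezis' open problem 2.2}, arXiv:2608.15957.

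\bibitem{dfk04} M.~del Pino, P.~Felmer and M.~Kowalczyk, \emph{Minimality and nondegeneracy of degree-one Ginzburg--Landau vortex as a Hardy's type inequality}, Int. Math. Res. Not. 2004, 1511--1527.

\bibitem{dsz26} G.~Di Fratta, V.~V.~Slastikov and A.~D.~Zarnescu, \emph{Asymptotic radial symmetry of $p$-Ginzburg--Landau minimizers on the disk}, arXiv:2611.20250.

\bibitem{in26} R.~Ignat and L.~Nguyen, \emph{Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\geq2$}, arXiv:2609.35398.

\bibitem{lz21} X.~Lamy and A.~Z\'u\~niga, \emph{On the stability of radial solutions to an anisotropic Ginzburg--Landau equation}, arXiv:2106.16063.

\bibitem{ll94} E.~H.~Lieb and M.~Loss, \emph{Symmetry of the Ginzburg--Landau minimizer in a disc}, Math. Res. Lett. 1 (1994), 701--715.

\bibitem{mi95} P.~Mironescu, \emph{On the stability of radial solutions of the Ginzburg--Landau equation}, J. Funct. Anal. 130 (1995), 334--344.

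\bibitem{os97} Yu.~N.~Ovchinnikov and I.~M.~Sigal, \emph{Ginzburg--Landau equation I. Static vortices}, CRM Proc. Lecture Notes 12, Amer. Math. Soc., 1997, 199--220.

\end{thebibliography}
\end{document}
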